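\documentclass{amsart}
\usepackage{amsthm, amssymb, mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\kk}{\Bbbk}
\newcommand{\E}{\mathscr{E}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\Oh}{\mathscr{O}}
\newcommand{\FH}{\mathscr{FH}^{\sigma-ss}_{P/\G/\HH}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Trace}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{Thm}{\sc Theorem}[section]
\newtheorem{Prop}[Thm]{\sc Proposition}
\newtheorem{Lem}[Thm]{\sc Lemma}
\newtheorem*{Claim}{\sc Claim}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ass}[Thm]{Assumptions}
\newtheorem{Ex}[Thm]{Example}

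\title{Truncated Hitchin maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized Hitchin map on the moduli space of framed Hitchin pairs of rank $r$ records the traces of all words of length at most $r^2$ in the twisted endomorphism. We show that the words of length at most $3r-3$ give a proper map with the same fibres, even scheme theoretically at irreducible pairs, and that this length is optimal for every $r\ge 2$. The proof determines the exact degree of separating invariants for tuples of matrices.
\\ \\
2020 \textit{Mathematics Subject Classification}: 14D20, 14L30, 16R30.
\end{abstract}

\maketitle

\section*{Introduction}

A moduli space of Higgs bundles is usually studied through its Hitchin map, which assigns to a Higgs field its characteristic polynomial. If the field has several components which need not commute, one has to use the invariants of a tuple of matrices instead. Schmitt \cite{Sch} constructed projective moduli spaces of framed Hitchin pairs in this generality. His main theorem equips them with a proper \emph{generalized Hitchin map}. In rank $r$, its coordinates are the traces of all words of length at most $r^2$ in the components of the field.

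The number $r^2$ is Razmyslov's bound \cite{Ra} for the generators of the ring of matrix invariants. It has been lowered to $r^2-2$ for $r\ge 3$ \cite{Go}, but, by a result of Kuzmin, it cannot go below $r(r+1)/2$ in general (see \cite{Fo}). For the fibres of the Hitchin map, however, it only matters that the invariants separate closed orbits. Derksen and Makam \cite{DM} proved that length $4r\log_2r+12r-4$ suffices for this. They used Shitov's estimate \cite{Sh} in Paz's problem \cite{Paz} on the length of words needed to span a matrix algebra. Recently, Vorotnikov, Glebskii, Shipova, and Afanasev \cite{VGSA} found the linear estimate $3r/\sqrt2-2$ in that problem. Inserted into the argument of \cite{DM}, it yields a length of about $3\sqrt2\,r\approx 4.24\,r$.

In this note, we determine the optimal length. It is $3r-3$, for every $r\ge 2$. The words up to this length define a proper map with the same fibres as Schmitt's, and the shorter words do not. Moreover, at pairs whose field is generically irreducible, the truncation does not even lose infinitesimal information (Theorem~\ref{Main}). For $r=2,3$, this follows from the classical lists of generators.

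The proof rests on a lower bound for the dimension of an algebra carrying a trace which vanishes on all short words (Theorem~\ref{Est}). If the algebra grows too slowly, a Hankel matrix produces a representation over a skew field. We show that it lives over a curve and then apply Tsen's theorem. Several of the ideas have earlier sources. The use of Hankel matrices goes back to Fliess \cite{Fl} and Massey \cite{Ma}, and that of division algebras for making ranks integral to Ivanyos, Qiao, and Subrahmanyam \cite{IQS}. Lemma~\ref{Div}~i) is a homogeneous variant of a theorem of Helton, Klep, and Vol\v ci\v c \cite{HKV}. Word lengths were related to algebras of linear growth in \cite{PSW}. The closest work is \cite{VGSA}, where a repeated value of a growth function is also turned into an action of the generators on a quotient, whose simple factors are then examined.

Two questions remain open. We do not prove Paz's conjectured bound $2r-2$. Nor do we find the least length for which the truncated map is merely everywhere defined, possibly with larger fibres. By \cite{VGSA}, that length is smaller than $3r-3$ for large $r$.

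\section*{Preliminaries}

The geometry takes place over $\C$. The ring theory works over any algebraically closed field $\kk$, and tensor products without subscript are taken over the ground field. The following data are fixed throughout.
\begin{itemize}
\item A smooth connected projective variety $X$ with an ample sheaf $\Oh_X(1)$,
\item a Hilbert polynomial $P$, belonging to sheaves of rank $r\ge 2$,
\item the sheaf $\G=\Oh_X(m)^{\oplus u}$,
\item a non-zero torsion free sheaf $\HH$,
\item a polynomial $\sigma\in\mathbb{Q}[t]$ of degree less than $\dim X$ with positive leading coefficient.
\end{itemize}
An arbitrary locally free sheaf $\G$ is treated by embedding it into one of the above form (\cite{Sch}, Remark~1.4).

\subsection*{\sc Matrix invariants}

Let $F$ be the free associative algebra on $x_1,\dots,x_u$. The length of a word $w$ is written $|w|$, and $F_a$ is the span of the words with $|w|\le a$. In particular, $F_{-1}=0$. A tuple $\ul m\in M_r^{\oplus u}$ of complex $(r\times r)$-matrices is the same as an $F$-module structure on $\C^r$. The points of $\mathbf Q:=M_r^{\oplus u}/\!\!/\GL_r$ are the isomorphism classes of semisimple modules of dimension $r$.

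\begin{Thm}[\cite{Pr}, \cite{Ra}]\label{Gens}
The functions $\ul m\mapsto\Tr(w(\ul m))$, $1\le|w|\le r^2$, generate $\C[\mathbf Q]$.
\end{Thm}

We call $\ul m$ \emph{irreducible}, if it generates the algebra $M_r$. The irreducible tuples form a principal $\PGL_r$-bundle over an open subset $\mathbf Q^{\rm irr}\subset \mathbf Q$ \cite{Lu}. Thus, tangent vectors to $\mathbf Q^{\rm irr}$ lift to $M_r^{\oplus u}$.

\subsection*{\sc Some ring theory}

We need three classical results. For the first two, see \cite{Ro}.

\begin{Thm}\label{Ring}
{\rm i) (Amitsur)} Let $Y_0,\dots,Y_u$ be $(s\times s)$-matrices of independent indeterminates, and $K$ the field generated over $\kk$ by their entries. Then the $Y_i$ lie in a division $\kk$-subalgebra $D\subset M_s(K)$.

{\rm ii) (Posner, Formanek, Rowen)} Let $B$ be a prime $\kk$-algebra with a polynomial identity, $Z$ its centre, and $L$ the field of fractions of $Z$. Then $B\otimes_ZL$ is a central simple $L$-algebra, of degree $d$, say. If $B$ maps onto $M_n(\kk)$, then $n\le d$.

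{\rm iii) (Tsen)} A central simple algebra over a field of transcendence degree at most one over $\kk$ is a matrix algebra.
\end{Thm}

\subsection*{\sc The generic pencil}

In the notation of Theorem~\ref{Ring}~i), the \emph{generic pencil of size $s$} is
$$
\Lambda\ :=\ 1\otimes Y_0-\sum_{i=1}^u x_i\otimes Y_i\ \in\ F\otimes D.
$$
For every left or right $F$-module $V$, multiplication by $\Lambda$ is injective on $V\otimes K^s$ and on $V\otimes D$. To see this, clear denominators and look at the terms of lowest degree in $Y_1,\dots,Y_u$. In particular, $\Lambda$ is invertible in $A\otimes D$ for each finite dimensional quotient algebra $A$ of $F$.

The rank of a matrix over $D$ is the dimension of the right span of its columns, or of the left span of its rows. It gets multiplied by $s$ when the matrix is read over $K$.

\section{Truncated Hitchin maps}

\subsection*{\sc Definitions}

\subsubsection*{Framed Hitchin pairs}

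Following \cite{Sch}, a \emph{framed Hitchin pair} $(\E,\eps,\phi,\psi)$ of type $(P,\G,\HH)$ consists of a torsion free sheaf $\E$ with Hilbert polynomial $P$, a number $\eps\in\C$, a homomorphism $\phi\colon\E\to\E\otimes\G$, and a non-zero homomorphism $\psi\colon\E\to\HH$. If $\eps=0$, then $\phi$ must not be nilpotent. Pairs are considered up to isomorphism and common rescaling of $\eps$ and $\phi$. A pair is \emph{$\sigma$-(semi)stable}, if each non-zero proper $\phi$-invariant subsheaf $\mathscr F$ satisfies
$$
\frac{P_{\mathscr F}-\sigma}{\rk\mathscr F}\ (\le)\ \frac{P-\sigma}{r},
\qquad\text{and}\qquad
\frac{P_{\mathscr F}}{\rk\mathscr F}\ (\le)\ \frac{P-\sigma}{r}\quad\text{if }\mathscr F\subset\ker\psi.
$$
We call the pair \emph{irreducible}, if the components $\phi_1,\dots,\phi_u$ of $\phi$ form an irreducible tuple at a general point of $X$. In that case, every non-zero invariant subsheaf has rank $r$ and therefore does not lie in $\ker\psi$. So, an irreducible pair is $\sigma$-stable for all $\sigma$.

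\subsubsection*{Truncated characteristic vectors}

For $1\le N\le r^2$, set
$$
\K_N:=\bigoplus_{1\le|w|\le N}H^0\bigl(\Oh_X(|w|m)\bigr),\qquad
\widehat\Xi_N:=\bigl((\C\oplus\K_N)\setminus\{0\}\bigr)/\C^*,
$$
where $\C^*$ has weight one on $\C$ and weight $|w|$ on the summand belonging to $w$. The \emph{$N$-truncated characteristic vector} of a pair consists of $\eps$ and the sections $\Tr(w(\phi_1,\dots,\phi_u))$, $1\le |w|\le N$. For $N=r^2$, this is the characteristic vector of \cite{Sch}.

\begin{Thm}[\cite{Sch}, Theorem 1.7]\label{Schmitt}
The functor of $\sigma$-semistable framed Hitchin pairs of type $(P,\G,\HH)$ is corepresented by a projective scheme $\FH$. The characteristic vector defines a proper morphism $\widehat\xi\colon\FH\to\widehat\Xi_{r^2}$.
\end{Thm}

A homogeneous relation of degree $e$ among the generators in Theorem~\ref{Gens} gives a polynomial map $\K_{r^2}\to H^0(\Oh_X(em))$. Let $\mathbf S\subset\K_{r^2}$ be the common zero scheme of these maps, and $\widehat{\mathbf S}\subset\widehat\Xi_{r^2}$ the closed subscheme with cone $\C\times\mathbf S$. In a family of pairs, the relations hold wherever the sheaf is locally free. This locus is dense in every fibre of the family, so they hold everywhere. Hence, $\widehat\xi$ factorizes over $\widehat{\mathbf S}$. Forgetting the long words defines a projection $\widehat p_N\colon\widehat{\mathbf S}\dashrightarrow\widehat\Xi_N$.

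\subsection*{\sc The main result}

\begin{Thm}\label{Main}
{\rm i)} For $N\ge 3r-3$, the projection $\widehat p_N$ is everywhere defined, finite, and injective. Thus, the truncated characteristic vector defines a proper morphism
$$
\widehat\xi_N=\widehat p_N\circ\widehat\xi\colon\ \FH\lra\widehat\Xi_N
$$
which has the same set theoretic fibres as $\widehat\xi$.

{\rm ii)} For $N\ge 3r-3$, the map $\widehat p_N$ is a closed embedding over an open subset of $\widehat\Xi_N$ which contains the images of all irreducible pairs. Over this subset, $\widehat\xi_N$ and $\widehat\xi$ have isomorphic scheme theoretic images and the same scheme theoretic fibres.

{\rm iii)} The bound is optimal in both assertions. Suppose $H^0(\Oh_X(m))\neq0$ and $u\ge2$, with $u\ge 3$ if $r=2$. Then, for a suitable $P$ of rank $r$ and all $N<3r-3$, there are two irreducible pairs which are identified by $\widehat\xi_N$ but not by $\widehat\xi$. There is also a tangent vector at an irreducible pair which is annihilated by $d\widehat\xi_N$ but not by $d\widehat\xi$.
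\end{Thm}

\subsection*{\sc Proof of Theorem~\ref{Main}}

The essential point is the corresponding statement for matrices.

\begin{Thm}\label{Mat}
For $r\ge2$, the morphism from $\mathbf Q$ to affine space given by the traces of the words of length at most $3r-3$ is injective. Its differential is injective at every point of $\mathbf Q^{\rm irr}$.
\end{Thm}

We postpone the proof to Section~2 and first deduce Theorem~\ref{Main}.

\subsubsection*{The fibres}

Let $N\ge3r-3$, and let $p\colon\C\times\mathbf S\to\C\oplus\K_N$ be the projection. After trivializing $\Oh_X(m)$ at $x\in X$, a point $b\in\mathbf S$ has a value $b(x)\in\mathbf Q$. By Theorem~\ref{Mat}, all these values are determined by the truncation of $b$. Hence, $p$ is injective. In particular, the preimage of the origin is the origin. Since all weights are positive, $p$ is finite. Passing to the quotients by $\C^*$, we obtain i).

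\subsubsection*{The scheme structure}

Suppose that $(\eps,b)$ comes from an irreducible pair, so that $b(x)\in\mathbf Q^{\rm irr}$ for general $x$. A tangent vector to $\mathbf S$ at $b$ is a tuple of sections whose value at each $x$ is tangent to $\mathbf Q$ at $b(x)$. If its truncation is zero, then it vanishes at a general point, by Theorem~\ref{Mat}, and thus identically. Therefore, the fibre of $p$ through $(\eps,b)$ is one reduced point. By Nakayama's lemma, $\Oh\to p_*\Oh$ is surjective at $p(\eps,b)$. The locus of surjectivity is open and $\C^*$-invariant, and taking $\C^*$-invariants is exact. This proves ii).

\subsubsection*{Optimality}

We use a deformation of a well-known irreducible pencil of nilpotent matrices (compare \cite{MOR}).

\begin{Ex}\label{Sharp}
Let $r\ge3$ and $\alpha\beta\ne0$. On the space with basis $e_0,\dots,e_{r-1}$, let $x$ be the nilpotent shift $e_i\mapsto e_{i+1}$, $e_{r-1}\mapsto 0$, and define $y$ by
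$$
ye_{r-2}=\alpha e_0,\qquad ye_{r-1}=\beta e_1,\qquad ye_i=0\quad\text{for }i<r-2.
$$
A non-zero invariant subspace contains $e_{r-1}$, hence $e_1,\dots,e_{r-2}$, hence $e_0$. So, $(x,y)$ is irreducible.

The matrix $x$ raises indices by one, and $y$ lowers them by $r-2$. A word with $k$ letters $y$ is therefore nilpotent, unless its length is $k(r-1)$. Below length $3r-3$, this leaves only words with $k\le2$, and each of these is a cyclic permutation of its reverse. Now, reflection in the antidiagonal is an anti-automorphism of $M_r$ which fixes $x$ and interchanges $\alpha$ and $\beta$ in $y$. Thus, the characteristic polynomial of every word of length less than $3r-3$ is symmetric in $\alpha$ and $\beta$. On the other hand,
$$
\Tr\bigl(yx^{r-3}yx^{r-1}yx^{r-2}\bigr)=\alpha^2\beta,
$$
because this word has image $\langle e_0\rangle$ and multiplies $e_0$ by $\alpha^2\beta$.

For $r=2$, take the matrix units $E_{01}$, $E_{10}$, and ${\rm diag}(\alpha,\beta)$. The same symmetry holds below length three, whereas the product of the three matrices has trace $\alpha$.
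\end{Ex}

Complete these matrices by zeroes to a $u$-tuple $\ul m(\alpha,\beta)$. Choose a non-zero section $f$ of $\Oh_X(m)$ and an integer $a$ for which $\E:=\Oh_X(-a)^{\oplus r}$ admits a non-zero map $\psi$ to $\HH$. The pairs $(\E,1,f\cdot\ul m(\alpha,\beta),\psi)$ are irreducible, and $\widehat\xi_N$ is defined near them, because $\eps\neq0$. For $N<3r-3$, the parameters $(1,2)$ and $(2,1)$ give the two pairs in iii). The derivative along $(1+t,1-t)$ at $t=0$ gives the tangent vector. \qed

\begin{Rem}
Over a curve, the generalized Hitchin map on the master space of oriented pairs in \cite{Sch} factorizes over $\widehat{\mathbf S}$, too. So, i) and ii) also apply to it.
\end{Rem}

\section{Traces on the free algebra}

\subsection*{\sc The dimension estimate}

A \emph{trace} is a non-zero linear form $\tau\colon F\to\kk$ with $\tau(fg)=\tau(gf)$, such that the algebra
$$
A:=F/\{\,f\mid\tau(fF)=0\,\}
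$$
is finite dimensional. The form $(f,g)\mapsto\tau(fg)$ is then non-degenerate on $A$. The \emph{order} $\ell$ of $\tau$ is the least length of a word $w$ with $\tau(w)\ne0$. Let $A_a$ be the image of $F_a$ in $A$, and $h_a:=\dim A_a/A_{a-1}$.

\begin{Thm}\label{Est}
Suppose $A$ has a simple left module $U$ of dimension $n$, and $\ell\ge3n-2$. Then
$$
\dim A\ \ge\ n(\ell+2-n).
$$
If $n\ge2$ and equality holds, then some linear combination $f$ of $x_1,\dots,x_u$ satisfies $f^n\notin A_{n-1}$.
\end{Thm}

\subsection*{\sc Proof of Theorem~\ref{Mat}}

Suppose the semisimple tuples $\ul m$ and $\ul m'$ define different points of $\mathbf Q$ but have the same traces up to length $3r-3$. Then $\tau(f):=\Tr f(\ul m)-\Tr f(\ul m')$ is a trace of order $\ell\ge3r-2$. Its algebra is a quotient of the image of $F$ in $M_r\times M_r$. Hence, $A=\prod M_{n_i}$ with $\sum n_i\le2r$ and $n:=\max n_i\le r$. Theorem~\ref{Est} yields
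\begin{equation}\label{Chain}
2rn\ \ge\ \dim A\ \ge\ n(\ell+2-n)\ \ge\ n(3r-n).
\end{equation}
So, $n=r$, and equality holds throughout. Let $f$ be as in the theorem. Since $r\le3r-3$, the matrices $f(\ul m)$ and $f(\ul m')$ have the same characteristic polynomial. By the Cayley-Hamilton theorem, $f^r\in A_{r-1}$, a contradiction.

Next, suppose the differential annihilates a non-zero tangent vector to $\mathbf Q^{\rm irr}$. Lift it to a tuple $\ul m+t\ul m'$ over $\C[t]/(t^2)$, and let $\tau(f)$ be the coefficient of $t$ in $\Tr f(\ul m+t\ul m')$. This is a trace of order $\ell\ge3r-2$. The image of $F$ in $M_r(\C[t]/(t^2))$ is an extension of $M_r$ by an ideal of square zero, and $A$ is a non-zero quotient of it. Thus, $\dim A\le2r^2$, and $\C^r$ is a simple $A$-module. Again, we have equality in Theorem~\ref{Est}. The characteristic polynomial of $f(\ul m+t\ul m')$ does not involve $t$, and we reach the same contradiction. \qed

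\subsection*{\sc Proof of Theorem~\ref{Est}}

\subsubsection*{Some assumptions}

If $A_a=A_{a-1}$, then $A=A_{a-1}$. Hence, $h_a\ge1$ for $0\le a\le\ell$, which settles the case $n=1$. From now on, we suppose
\begin{equation}\label{Small}
n\ge2\qquad\text{and}\qquad\dim A\le n(\ell+2-n).
\end{equation}
Note that $n\le\ell/2$. The spaces $A_a$ and $A_{\ell-1-a}$ are orthogonal, so that their dimensions add up to at most $\dim A$. Take $a=\lfloor\ell/2\rfloor$. If $h_i\ge\min\{i+1,n\}$ for all $i\le\ell/2$, we find
$$
\dim A\ \ge\ n(\ell+1)-2\binom n2\ =\ n(\ell+2-n),
$$
and \eqref{Small} forces all these inequalities to be equalities. We may therefore work under the following

\begin{Ass}\label{Crit}
There is an index $\nu\le\ell/2$ such that $h:=h_\nu$ satisfies one of two conditions:
\begin{itemize}
\item[(a)] $h\le\min\{\nu,n-1\}$.
\item[(b)] $h=\nu=n$. Moreover, $h_i=i+1$ for $i<n$, and equality holds in \eqref{Small}.
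\end{itemize}
\end{Ass}

We have to exclude (a), and to find $f$ in case (b). In both cases, $1\le h\le\nu\le\ell-\nu$ and $h\le n$. Put
$$
j:=\ell-h+1.
$$

\subsubsection*{A prime divisor}

Choose $e$ with $A_e=A$, and let $s$ be the number of words of length at most $e$. We index the coordinates of $\kk^s$ by these words. Let $\Lambda$ be the generic pencil of size $s$, and $\pi$ its determinant on $U\otimes K^s$. This polynomial has degree $ns$ in the entries of $Y_0$. We also write $\tau$ for the induced maps $A\otimes D\to D$ and $A\otimes K^s\to K^s$.

\begin{Lem}\label{Div}
{\rm i)} The polynomial $\pi$ is irreducible.

{\rm ii)} Let $R\subset K$ be the discrete valuation ring of $\pi$. If $z\in A\otimes K^s$ satisfies $\Lambda z\in A\otimes R^s$ and $\tau(z)=0$, then $z\in A\otimes R^s$.

{\rm iii)} One has $\tau(\Lambda^{-1})\ne0$.
\end{Lem}

\begin{proof}
Given parameters $t_w$, $|w|\le e$, specialize the $Y_i$ in such a way that $\Lambda$ acts on vectors $z=(z_w)$ by
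$$
(\Lambda z)_{x_iw}=z_{x_iw}-x_iz_w,\qquad(\Lambda z)_1=\sum_wt_wz_w.
$$

i) Under this substitution, $\pi$ becomes the determinant of $\sum t_ww$ on $U$. The latter is an irreducible polynomial in the $t_w$, because the words span $\End(U)$. Since $\pi(gY)=\det(g)^n\pi(Y)$ and $\GL_s$ is connected, each irreducible factor of $\pi$ transforms by a positive power of $\det(g)$. It is thus homogeneous of positive degree in the rows with index $1$, and specializes to a form of positive degree in the $t_w$. So, there can be only one factor.

ii) Take all $t_w=0$, which gives a point of $\{\pi=0\}$. There, $\Lambda z=0$ implies $z_w=wz_1$, and $\tau(z)=0$ then implies $z_1=0$. Hence, $(\Lambda,\tau)$ is injective at this point, and so it is at the generic point of $\{\pi=0\}$. If $z$ had a pole, its leading coefficient would contradict this.

iii) Take $t_1=1$ and $t_w=0$ otherwise. Then $\Lambda$ is invertible, and $(\tau(w))_w$ is a non-zero column of $\tau(\Lambda^{-1})$.
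\end{proof}

\subsubsection*{Hankel matrices}

Set $\mu(f):=\tau(\Lambda^{-1}f)\in D$. Let $H_b$ be the matrix with rows indexed by the words $v$ with $|v|\le b$, columns indexed by the words $w$ with $|w|\le\nu$, and entries
$$
\mu(wv)=\tau(v\Lambda^{-1}w).
$$
For $|v|\le\ell-\nu$, the right linear form $y\mapsto\tau(v\Lambda^{-1}y)$ on $A_\nu\otimes D$ vanishes on $\Lambda(A_{\nu-1}\otimes D)$, a subspace of codimension $h$. Thus, $\rk H_{\ell-\nu}\le h$, while $\rk H_0=1$, by Lemma~\ref{Div}~iii). Let $b$ be minimal with $\rk H_b=\rk H_{b+1}$, and call this rank $q$. As $h\le\ell-\nu$, we have
$$
b+1\le q\le h.
$$
For $f\in A$, let $\omega(f)$ be the column $(\mu(fv))_{|v|\le b}$. Let $M_a$ be the right $D$-span of $\omega(A_a)$. Put $M:=M_\nu$ and $c:=\omega(1)$, so that $\dim_DM=q$.

\begin{Prop}\label{Ext}
{\rm i)} There are words $w_i$ and $v_i$, $0\le i<q$, with $|w_i|\le i$ and $|v_i|\le\min\{i,b\}$, such that the matrix $(\mu(w_kv_i))_{i,k}$ is invertible.

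{\rm ii)} The algebra $F$ acts on $M$ from the right by $D$-linear maps, and $\omega(f)=c\cdot f$ for all $f\in F_j$.
\end{Prop}

\begin{proof}
Every linear relation among the columns of $H_b$ persists in $H_{b+1}$. Hence, $\omega(w)\cdot x_i:=\omega(wx_i)$, $|w|\le\nu$, defines $D$-linear maps on $M$ which send $M_a$ to $M_{a+1}$. Since $\dim M_0=1$ and $q\le\nu$, there is a least $a<\nu$ with $M_a=M_{a+1}$. This space is stable under the maps and therefore equals $M$. We obtain an action of $F$ with $\omega(f)=c\cdot f$ for $f\in F_\nu$.

The dimensions of $M_0,\dots,M_a$ and the ranks of $H_0,\dots,H_b$ increase strictly. So, we may choose bases of the columns and of the rows of $H_b$ with the lengths required in i).

Let $\lambda$ be the coordinate on $M$ which belongs to the empty word. By construction, the coordinate of $\gamma\in M$ at $v$ is $\lambda(\gamma\cdot v)$. Put $\rho(w):=\lambda(c\cdot w)$. It suffices to show that $\mu$ and $\rho$ agree up to length $\ell-h+q$, because this number is at least $j+b$.

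Let $w$ be a shortest word with $\mu(w)\ne\rho(w)$, of length $N+1$. Then $N\ge\nu+b$. For each $k$ with
$$
\max\{\,q,\ N+1-\ell+\nu\,\}\ \le\ k\ \le\ \nu,
$$
cut $w$ after its $k$-th letter. Adjoin the first part as a column and the second part as a row to the matrix in i). All these rows and columns occur in $H_{\ell-\nu}$. In the old rows and columns, only words of length at most $N$ appear. The analogous matrix formed with $\rho$ has rank $q$. Hence, the Schur complement of the old block is the new block formed with $\mu-\rho$. It is triangular, with diagonal entries $\mu(w)-\rho(w)$. We conclude
$$
h\ \ge\ q+\min\{\,\nu-q+1,\ \ell-N\,\}.
$$
Since $h\le\nu$, this gives $N\ge\ell-h+q$.
\end{proof}

\subsubsection*{Specialization}

We now recover $U$ from $M$ by reduction modulo $\pi$.

\begin{Prop}\label{Spec}
Every element of $F$ which annihilates $M$ also annihilates $U$.
\end{Prop}

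\begin{proof}
Extend $\omega$ to $A\otimes K^s$ by $\omega(y)=(\tau(v\Lambda^{-1}y))_v$. For $q-1\le a\le j$, the modules $\Gamma_a:=\omega(A_a\otimes R^s)$ form an increasing chain of lattices in $M\otimes_DK^s$. We first show that two of them coincide.

The coordinates at $v_0,\dots,v_{q-1}$ identify $M\otimes_DK^s$ with $K^{qs}$. In these coordinates, $\omega=\eta\Lambda^{-1}$, where $\eta\colon A\otimes\kk^s\to\kk^{qs}$ is the constant map $z\mapsto(\tau(v_iz))_i$. For a list $\ul y$ of $qs$ vectors in $A\otimes\kk^s$, consider
$$
\Delta(\ul y):=\det\begin{pmatrix}\Lambda&\ul y\\ \eta&0\end{pmatrix}
=\pm\det(\Lambda)\cdot\det(\eta\Lambda^{-1}\ul y).
$$
This is a homogeneous polynomial of degree $s(\dim A-q)$. Let $\Delta_0\neq0$ be the one for the list of all products of the $w_i$ with the standard basis vectors of $\kk^s$. That list is mapped into $\Gamma_{q-1}$, and $\Gamma_j$ has a basis of the form $\omega(\ul y)$. Thus,
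$$
{\rm length}(\Gamma_j/\Gamma_{q-1})\ \le\ \ord_\pi\Delta_0-\ord_\pi\Delta(\ul y)\ \le\ \ord_\pi\Delta_0.
$$
Expand $\Lambda^{-1}$ as a geometric series in $Y_1,\dots,Y_u$. The entries of $\mu(w)$ then vanish to order at least $\ell-|w|$. By Proposition~\ref{Ext}~i), $\Delta_0$ vanishes to order at least $sq(\ell-q+1)$ in these variables. In view of \eqref{Small}, its degree in $Y_0$ is at most
$$
s\bigl(\dim A-q(\ell+2-q)\bigr)\ \le\ s(n-q)(\ell+2-n-q).
$$
As $\pi$ has degree $ns$ in $Y_0$, and $\ell+2-n-q>0$, we get
$$
\ord_\pi\Delta_0\ <\ \ell+2-n-q\ \le\ j-(q-1).
$$
So, $\Gamma_a=\Gamma_{a+1}$ for some $a<j$. By Proposition~\ref{Ext}~ii), this lattice is an $F$-module.

Let $T:=(A\otimes R^s)/\Lambda(A\otimes R^s)$, a right $F$-module. By Lemma~\ref{Div}~ii), the rule $\omega(y)\mapsto[y]$, $y\in A_{a+1}\otimes R^s$, is a well-defined map $\Gamma_a\to T$. It is $F$-linear. It is also surjective, because its image contains the classes of $1\otimes R^s$. Finally, the surjection $A\to\End(U)$ maps $T$ onto $C\otimes U^\vee$, where $C\ne0$ is the cokernel of $\Lambda$ on $U\otimes R^s$, and $F$ acts through $U^\vee$. The assertion follows.
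\end{proof}

\subsubsection*{A second pencil}

Let $s'$ be a multiple of $s$, and $\Lambda'\in F\otimes D'$ the generic pencil of size $s'$. Define $\mu'$ accordingly. The matrix $(\mu'(w_kv_i))_{i,k}$ is invertible, as one sees by specializing the $Y_i'$ to block diagonal matrices with blocks $Y_i$. We view $M\otimes D'$ as a right module over $F\otimes D'$.

\begin{Lem}\label{Fin}
The left ideal
$$
J:=\bigl\{\,g\in F\otimes D'\mid\gamma\cdot g\in(M\otimes D')\Lambda'\ \text{ for all }\gamma\in M\,\bigr\}
$$
has finite codimension as a left vector space over $D'$.
\end{Lem}

\begin{proof}
For $y\in A\otimes D'$, let $\delta(y)$ be the least $a\ge-1$ with $y\in(A_a\otimes D')\Lambda'$. Clearly, $\delta(x_ky)\le\delta(y)+1$. The left vector space
$$
W:=(A_\nu\otimes D')/(A_{\nu-1}\otimes D')\Lambda'
$$
has dimension $h\le\nu$. So, for some $i$ with $0\le i\le h$, the images of $A_{i-1}$ and $A_i$ span the same subspace of $W$. Each word of length $i$ is therefore congruent modulo $F_{i-1}\otimes D'$ to an element $g$ with $\delta(g)<\nu$. These elements generate a left ideal of finite codimension, and we will show that each of them lies in $J$.

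\begin{Claim}
One has $\delta(wg)<j$ for every word $w$ with $|w|<q$.
\end{Claim}

Suppose $\delta(wg)\ge j$. Then $j\le(\nu-1)+(q-1)$, that is,
\begin{equation}\label{Climb}
h+q\ \ge\ \ell-\nu+3.
\end{equation}
In case (b), this contradicts $\ell\ge3n-2$. So, we are in case (a), where $3h<\ell$.

For $\nu\le a\le j$, let $w_{(a)}$ be the shortest final segment of $w$ with $\delta(w_{(a)}g)\ge a$. Then $\delta(w_{(a)}g)=a$ and $|w_{(a)}|\le q-1-(j-a)$. Hence, $w_{(a)}g$ lies in $A_\nu\otimes D'$ for $a\le\nu+j-q-h+1$. Elements with different values $\delta\ge\nu$ are linearly independent in $W$. Thus, the subspace $\{\delta\le j\}$ of $W$ has dimension at least
$$
\min\{\,j-\nu+1,\ j-q-h+2\,\}.
$$
On this subspace, the forms $y\mapsto\tau(y\Lambda'^{-1}w_k)$, $0\le k\le q-2$, vanish, because $j+|w_k|<\ell$. Evaluating them at $v_0,\dots,v_{q-1}$ shows that they are linearly independent on $W$. It follows that
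$$
h\ \ge\ q-1+\min\{\,\ell-\nu-h+2,\ \ell-2h-q+3\,\}.
$$
If the first term is the minimum, we add \eqref{Climb} and find $3h\ge2(\ell-\nu)+4$. If the second one is, we find $3h\ge\ell+2$. Both contradict $3h<\ell$, and the claim is proved.

For $|w|<q$, we now have $wg=z\Lambda'$ in $A\otimes D'$, with $z\in F_{j-1}\otimes D'$. Both sides have degree at most $j$, since $3h\le\ell+2$. Proposition~\ref{Ext}~ii) gives $(c\cdot w)\cdot g=(c\cdot z)\Lambda'$. The vectors $c\cdot w$ span $M$ over $D$, and the action of $D$ commutes with that of $F\otimes D'$. So, $g\in J$.
\end{proof}

\subsubsection*{The centre}

\begin{Prop}\label{Tsen}
One has $n\le q$.
\end{Prop}

\begin{proof}
Choose a composition series of the $(F\otimes D)$-module $M$. The product of the annihilators in $F$ of its factors annihilates $M$, and the annihilator of $U$ is a prime ideal. By Proposition~\ref{Spec}, there is a factor $M'$ such that $U$ is a module over the image $B$ of $F$ in $E:=\End_D(M')$. Here, endomorphisms act from the right.

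The algebra $E$ embeds into a matrix algebra over $K$, so that $B$ satisfies a polynomial identity. Every non-zero ideal $I\subset B$ has $M'I=M'$. Hence, $B$ is prime, and the non-zero elements of its centre $Z$ are invertible in $E$. With the notation of Theorem~\ref{Ring}~ii), we have $Q:=B\otimes_ZL\subset E$ and $n\le d$. If $Q\cong M_d(L)$, then its diagonal matrix units split $M'$ into $d$ non-zero $D$-subspaces, whence $d\le q$. By Tsen's theorem, it remains to see that $L$ has transcendence degree at most one.

If the reduced traces of all words lie in $\kk$, then $B$ is finite dimensional, because the trace form of $Q$ is non-degenerate. In this case, $L=\kk$. Otherwise, pick a word $w_*$ with reduced trace $\theta\notin\kk$, and apply Lemma~\ref{Fin} with $s'\ge|w_*|$.

Since $\Lambda'$ is injective on $V\otimes D'$ for every quotient $V$ of $M$, the condition defining $J$ is inherited by the submodules of $M$, and then by $M'$. As a right $F$-module, $E$ is a direct sum of copies of $M'$. Therefore, $J$ maps into $(E\otimes D')\Lambda'$. It even maps into $(Q\otimes D')\Lambda'$, for $Q$ is a direct summand of the right $Q$-module $E$.

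Let $\zeta\in Z$ be transcendental over $\kk$. As $J$ has finite codimension, there is a monic polynomial $G\in D'[\zeta]$ with $G=z\Lambda'$, $z\in Q\otimes D'$. Embed $Q$ into $M_d(\overline L)$, take determinants, and clear denominators. We see that $\Pi:=\det\Lambda'$, a polynomial over $\overline L$ in the entries of the $Y_i'$, divides a non-zero polynomial with coefficients in $\kk[\zeta]$. Since $\Pi(1,0,\dots,0)=1$, all coefficients of $\Pi$ are algebraic over $\kk(\zeta)$.

Now, put $Y_0'=1$. Take an oriented cycle whose edges are labelled by the letters of $w_*$, and let $Y_i'$ be the adjacency matrix of the edges labelled $x_i$. Give one edge the weight $t$. Then $\Pi$ becomes
$$
\det(1-tw_*)=1-\theta t+\cdots.
$$
So, $\theta$ is algebraic over $\kk(\zeta)$. As $\theta$ is transcendental over $\kk$, the element $\zeta$ is algebraic over $\kk(\theta)$. Hence, so is $L$.
\end{proof}

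\subsubsection*{The outcome}

We have shown $n\le q\le h$, which rules out case (a). Thus, (b) holds, and $q=n$.

Let $a<n$. The map $\omega$ vanishes on $\Lambda(A_a\otimes D)$, because $a+b<\ell$. It induces a surjection
$$
(A_a\otimes D)/\Lambda(A_{a-1}\otimes D)\lra M_a.
$$
The source has dimension $h_a=a+1$, and $\dim M_a\ge a+1$, by Proposition~\ref{Ext}~i). So, this map is bijective. If both $z$ and $\Lambda z$ lie in $A_a\otimes D$, then $\omega(\Lambda z)=0$ implies $z\in A_{a-1}\otimes D$. In other words, writing $\overline A_a:=A_a/A_{a-1}$, the map
$$
\sum x_i\otimes Y_i\colon\ \overline A_a\otimes D\lra\overline A_{a+1}\otimes D
$$
is injective.

Since $h_1=2$, two of the generators, say $x$ and $y$, form a basis of $\overline A_1$. Up to a non-zero left factor from $D$, the above map is $x\otimes1+y\otimes\vartheta$, for some $\vartheta\in D$. Its matrix has entries in the commutative field $\kk(\vartheta)$. Hence, some maximal minor of $x+ty$ is a non-zero polynomial in $t$. For general $\alpha\in\kk$, the element $f:=x+\alpha y$ therefore acts injectively on $\overline A_0,\dots,\overline A_{n-1}$. Consequently, $f^n\notin A_{n-1}$. \qed

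\subsection*{\sc Positive characteristic}

Theorem~\ref{Est} holds in every characteristic. We conclude with its consequence for separating invariants, where \cite{DM} has a bound of order $r^2\log r$.

\begin{Thm}
Let $r\ge2$. Over any algebraically closed field, the invariants of degree at most $3r-3$ separate the closed orbits in $M_r^{\oplus u}$. For $u$ as in Theorem~{\rm\ref{Main}~iii)}, those of smaller degree do not.
\end{Thm}

\begin{proof}
We may assume that the characteristic is $p>0$. The invariants are generated by the coefficients of the characteristic polynomials of words \cite{Do}. So, Example~\ref{Sharp} gives the second assertion.

Suppose two non-isomorphic semisimple modules of dimension $r$ are not separated in degree at most $3r-3$. Cancel their common summands, and write the remainders as $V^{\oplus p^e}$ and $V'^{\oplus p^e}$, with $e$ maximal. Put $r':=\dim V\le r/p^e$. Then $\tau:=\Tr_V-\Tr_{V'}$ is non-zero. The ratio of the polynomials $\det(1-tw)$ for the two original modules is $1-\tau(w)^{p^e}t^{p^e}+\cdots$. Hence, $\tau$ has order $\ell>(3r-3)/p^e$.

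For $e=0$, the proof of Theorem~\ref{Mat} applies as it stands. For $e>0$, we have $\ell\ge3r'-1$. But the first two inequalities in \eqref{Chain}, with $r'$ in place of $r$, give $\ell\le3r'-2$.
\end{proof}

\end{document}
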